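\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\qed{\hfill\ifhmode\unskip\nobreak\fi\quad\ifmmode\Box\else$\Box$\fi\\ }
\newcommand{\mad}{\operatorname{mad}}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\title{The Hendrey--Norin--Wood Problem and\\ Critical Graphs without Large Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em maximum average degree}, $\mad(G)$, of a graph $G$ is the largest average degree of a subgraph of $G$.
Hendrey, Norin and Wood asked whether for all positive reals $a$ and $b$, the vertex set of every graph with
$\mad(G)<a+b$ splits into sets $A$ and $B$ with $\mad(G[A])<a$ and $\mad(G[B])<b$.
We prove that it does, even when the bounds vary from vertex to vertex.
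From this we deduce that lower bounds on the density of color-critical graphs can be added over disjoint sets of colors.
In particular, for every $j\geq 3$, each $K_{j+1}$-free $k$-critical graph has average degree at least
$k-1+\lfloor\frac{k-1}{j}\rfloor\frac{j-2}{2j+1}$.
We also extend the girth $5$ case of the Gr\"otzsch Theorem to unions of planar graphs.
\end{abstract}

\section{Introduction}

A graph $G$ is $k$-{\em critical} if its chromatic number is $k$ and each proper subgraph of $G$ has a proper
$(k-1)$-coloring. The {\em average degree} of $G$ is $2|E(G)|/|V(G)|$, and the {\em maximum average degree},
$\mad(G)$, is the maximum of this ratio over the subgraphs of $G$ with at least one vertex.
We set $\mad(G)=0$ when $G$ has no vertices.
A graph that is not $(k-1)$-colorable has a $k$-critical subgraph. So a lower bound on the average degree of
$k$-critical graphs says that graphs with small $\mad$ are $(k-1)$-colorable.

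Every $k$-critical graph has minimum degree at least $k-1$. In 1957, Dirac~\cite{D} showed that for $k\geq 4$,
every $k$-critical graph $G\neq K_k$ satisfies
\begin{equation}\label{dirac}
2|E(G)|\geq (k-1)|V(G)|+k-3.
\end{equation}
Kostochka and Yancey~\cite{KY} found the right coefficient of $|V(G)|$.

\begin{theorem}[Kostochka and Yancey~\cite{KY}]\label{ky}
If $k\geq 4$ and $G$ is $k$-critical, then
$$|E(G)|\geq \frac{(k+1)(k-2)|V(G)|-k(k-3)}{2(k-1)}.$$
\end{theorem}

In~\cite{KY4} they gave a short proof of the case $k=4$ and derived from it the Gr\"otzsch Theorem.
The graphs attaining equality in Theorem~\ref{ky} were described in~\cite{KYB}; all of them contain $K_{k-1}$.
This raises the question of how much denser a critical graph must be when it has no large clique.
For $K_{k-2}$-free graphs, the coefficient of $|V(G)|$ was improved by Postle~\cite{P} for $k=5$,
by Gao and Postle~\cite{GP} for $k=6$, and by Gould, Larsen and Postle~\cite{GLP} for $k\geq 33$.
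These lower bounds on the average degree remain below $k$.
Much more is known when $k$ is very large. Kostochka and Stiebitz~\cite{KS} proved that for fixed clique number,
the average degree is at least $(2-o(1))k$.
Kelly and Postle~\cite{KP} proved the lower bound $(1+\epsilon)(k-1)-\epsilon\omega-1$ with
$\epsilon=2.6\cdot 10^{-10}$, for sufficiently large $k$ and clique number $\omega\leq k-\log^{10}k$.

For the maximum degree $\Delta(G)$, there is a simple way to exploit a small clique number that works
for any number of colors. It rests on the following partition theorem.

\begin{theorem}[Lov\'asz~\cite{L}]\label{lov}
If $d_1,\ldots,d_q$ are nonnegative integers and $\Delta(G)<\sum_{i=1}^q(d_i+1)$, then $V(G)$ has a partition
$(V_1,\ldots,V_q)$ with $\Delta(G[V_i])\leq d_i$ for every $i$.
\end{theorem}

Borodin and Kostochka~\cite{BK}, Catlin~\cite{C} and Lawrence~\cite{La} applied Brooks' Theorem to the parts
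and saved one color in each of them. To do the same with Theorem~\ref{ky} in place of Brooks' Theorem,
one needs a partition theorem for the maximum average degree.

Hendrey, Norin and Wood (see~\cite{NS}) asked whether such a theorem holds: if $a,b>0$ and $\mad(G)<a+b$, must $V(G)$
split into sets $A$ and $B$ with $\mad(G[A])<a$ and $\mad(G[B])<b$?
Nadara and Smulewicz~\cite{NS} gave a positive answer for $a=1$ and $a=2$.
We know of no earlier solution in general. Our main result answers the question in full.

\begin{theorem}\label{main}
Let $a_1,\ldots,a_q$ be positive reals. If $\mad(G)<a_1+\ldots+a_q$, then $V(G)$ has a partition
$(V_1,\ldots,V_q)$ with $\mad(G[V_i])<a_i$ for every $i$.
\end{theorem}

The bound is exact whenever all $a_i$ are integers. Indeed, for $a=\sum a_i$, the graph $K_{a+1}$ has maximum average
degree $a$, and in each partition of its vertex set some $V_i$ has at least $a_i+1$ vertices.

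We prove a stronger form of Theorem~\ref{main}, in which every vertex has its own bounds.
This form can take precolored vertices into account, and so it gives bounds on the average degree of a whole critical
graph and not just of its densest subgraph. Let
$$D(1)=1\qquad\mbox{and}\qquad D(r)=r+1-\frac 2r\quad\mbox{for $r\geq 2$.}$$
For $r\geq 3$, this is the limit of the bound of Theorem~\ref{ky} on the average degree of large $(r+1)$-critical graphs.

\begin{theorem}\label{add}
Let $G$ be a $k$-critical graph, and let $k-1=r_1+\ldots+r_q$, where each $r_i$ is a positive integer.
Suppose that for each $i$, the number $d_i$ is at most $D(r_i)$, and every $(r_i+1)$-critical subgraph of $G$ has average
degree at least $d_i$. Then $G$ has average degree at least $d_1+\ldots+d_q$.
\end{theorem}

\begin{cor}\label{cliques}
Let $k\geq 4$ and let $G$ be a $k$-critical graph with $n$ vertices.\\
(a) If $j\geq 3$ and $G$ does not contain $K_{j+1}$, then
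$$2|E(G)|\geq \left(k-1+\left\lfloor\frac{k-1}{j}\right\rfloor\frac{j-2}{2j+1}\right)n.$$
(b) If $G$ is triangle-free, then $2|E(G)|\geq \left(k-1+\frac13\left\lfloor\frac{k-1}{3}\right\rfloor\right)n$.
\end{cor}

For example, the average degree is at least $k$ for triangle-free $k$-critical graphs with $k\geq 10$,
and for $K_{j+1}$-free ones with $j\geq 7$ and $k>3j$.
Corollary~\ref{cliques} does not need $k$ to be large, but for fixed $j$ and very large $k$ it is weaker than the bound
in~\cite{KS}. It also gives no new exact values in Ore's problem on the minimum size of $k$-critical graphs.

Here are two more consequences. The case $t=1$ of the first is the Gr\"otzsch Theorem for girth~$5$.

\begin{cor}\label{gr}
Every triangle-free graph $G$ with $\mad(G)<10t/3$, where $t$ is a positive integer, is $3t$-colorable.
In particular, this holds if $G$ is a triangle-free union of $t$ planar graphs of girth at least $5$.
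\end{cor}

\begin{cor}\label{cluster}
Let $k$ and $s$ be positive integers and $\mad(G)<\frac{2s}{s+1}k$. If each vertex of $G$ has a list of $k$ colors,
then the vertices can be colored from their lists so that every monochromatic component has at most $s$ vertices.
\end{cor}

Under the same hypothesis, Hendrey and Wood~\cite{HW} obtained monochromatic components of maximum degree at most $s-1$.

In Section 2 we prove Theorem~\ref{main}, and in Section 3 we deduce Theorem~\ref{add} and the corollaries.
Graphs are finite and simple, and parts of a partition may be empty.
For disjoint $X,R\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$, $e(X)$ for $|E(G[X])|$,
and $e(X,R)$ for the number of edges between $X$ and $R$. The set of neighbors of a vertex $v$ is $N(v)$.

\section{Proof of Theorem~\ref{main}}

We restate the theorem in terms of potentials.

\begin{defn}
For a function $c:V(G)\to\mathbb{R}$ and a set $R\subseteq V(G)$, the {\em $c$-potential of $R$} is
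$$\rho_c(R)=\sum_{v\in R}c(v)-e(R).$$
The graph $G$ is {\em $c$-sparse} if $\rho_c(R)>0$ for every nonempty $R\subseteq V(G)$.
\end{defn}

For $a>0$, the inequality $\mad(G)<a$ says that $G$ is $c$-sparse for the constant function $c=a/2$.
So Theorem~\ref{main} is a special case of the following statement, where the functions may take values of either sign.

\begin{theorem}\label{pot}
Let $c_1,\ldots,c_q:V(G)\to\mathbb{R}$ and $c=c_1+\ldots+c_q$. If $G$ is $c$-sparse, then $V(G)$ has a partition
$(V_1,\ldots,V_q)$ such that $G[V_i]$ is $c_i$-sparse for every $i$.
\end{theorem}

Let $G$ be $c$-sparse and $V=V(G)\neq\emptyset$. By Hakimi's orientation theorem~\cite{H}, in its fractional form,
each edge can be divided between its ends so that every vertex $v$ receives less than $c(v)$ in total.
It is natural to follow the proof of Theorem~\ref{lov} and move each vertex to the part where it receives the least.
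For an arbitrary division of the edges this process can cycle. We will choose a division for which it cannot.

\begin{defn}
A {\em rating} of $G$ assigns a positive real $\lambda_v$ to each vertex $v$.
For $uv\in E(G)$, the {\em share of $u$} in the edge $uv$ is
$$s(u,v)=\frac{\lambda_u}{\lambda_u+\lambda_v}.$$
For $u\in V$ and $R\subseteq V$, let $s(u,R)=\sum_{v\in N(u)\cap R}s(u,v)$.
\end{defn}

These are the winning probabilities in the model of paired comparisons due to Zermelo~\cite{Z} and to
Bradley and Terry~\cite{BT}. We need two of their properties.

\begin{fact}\label{shares}
For every rating and every edge $uv$,
$$s(u,v)+s(v,u)=1\qquad\mbox{and}\qquad \frac{s(u,v)}{\lambda_u}=\frac{s(v,u)}{\lambda_v}=\frac{1}{\lambda_u+\lambda_v}.$$
\end{fact}

The next claim is proved by the usual maximum likelihood argument for this model.

\begin{claim}\label{rating}
There is a rating of $G$ such that $s(u,V)<c(u)$ for every $u\in V$.
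\end{claim}
{\bf Proof.}
Since $G$ is finite and $c$-sparse, there is $\epsilon>0$ such that $\rho_c(R)\geq 2\epsilon|R|$ for all $R\subseteq V$.
Let $b(v)=c(v)-\epsilon$. Then
\begin{equation}\label{eps}
\rho_b(R)\geq\epsilon|R|\qquad\mbox{for every $R\subseteq V$.}
\end{equation}
For $y\in[0,\infty)^V$, define
$$F(y)=\sum_{v\in V}b(v)\,y_v+\sum_{uv\in E(G)}\ln\bigl(\exp(-y_u)+\exp(-y_v)\bigr).$$
For $t\geq 0$, let $R_t=\{v\in V: y_v>t\}$. A vertex $v$ is in $R_t$ exactly when $t<y_v$, and an edge $uv$ is in
$G[R_t]$ exactly when $t<\min\{y_u,y_v\}$. The term of $F$ corresponding to $uv$ is at least $-\min\{y_u,y_v\}$.
So by (\ref{eps}),
$$F(y)\geq\sum_{v\in V}b(v)\,y_v-\sum_{uv\in E(G)}\min\{y_u,y_v\}
=\int_0^\infty\rho_b(R_t)\,dt\geq\epsilon\int_0^\infty|R_t|\,dt=\epsilon\sum_{v\in V}y_v.$$
Hence the set of $y\in[0,\infty)^V$ with $F(y)\leq F(0)$ is compact, and $F$ attains its minimum on $[0,\infty)^V$
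at some point $y$. Let $\lambda_v=\exp(-y_v)$ for all $v\in V$.
Increasing a coordinate of $y$ keeps it in $[0,\infty)^V$. Therefore, for every $u\in V$,
$$0\leq\frac{\partial F}{\partial y_u}(y)=b(u)-\sum_{v\in N(u)}\frac{\lambda_u}{\lambda_u+\lambda_v}=b(u)-s(u,V).$$
Thus $s(u,V)\leq b(u)<c(u)$.
\qed

Fix a rating given by Claim~\ref{rating}. By the second part of Fact~\ref{shares}, the choice of parts is a
weighted potential game in the sense of Monderer and Shapley~\cite{MS}. This is the idea of the next proof.

\begin{claim}\label{stable}
There is a partition $(V_1,\ldots,V_q)$ of $V$ such that $s(u,V_i)<c_i(u)$ for every $i$ and every $u\in V_i$.
\end{claim}
{\bf Proof.}
Choose a partition $(V_1,\ldots,V_q)$ of $V$ that minimizes
$$\Psi=\sum_{i=1}^q\left(\sum_{uv\in E(G[V_i])}\frac{1}{\lambda_u+\lambda_v}-\sum_{u\in V_i}\frac{c_i(u)}{\lambda_u}\right).$$
Let $u\in V_i$, and for $1\leq j\leq q$, let $g_j=s(u,V_j)-c_j(u)$.
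By Fact~\ref{shares}, the terms of $\Psi$ that involve $u$ sum to $g_i/\lambda_u$.
If we move $u$ to $V_j$, then they are replaced by terms that sum to $g_j/\lambda_u$, and the other terms do not change.
So the minimality of $\Psi$ gives $g_i\leq g_j$ for every $j$. By Claim~\ref{rating},
$$q\,g_i\leq\sum_{j=1}^q g_j=s(u,V)-c(u)<0.$$
Hence $g_i<0$, as claimed.
\qed

We now finish the proof of Theorem~\ref{pot}. Take the partition from Claim~\ref{stable}, and let $R$ be a nonempty
subset of some $V_i$. The two shares in each edge of $G[R]$ add up to $1$, and all shares are positive. So
$$e(R)=\sum_{u\in R}s(u,R)\leq\sum_{u\in R}s(u,V_i)<\sum_{u\in R}c_i(u).$$
Thus $G[V_i]$ is $c_i$-sparse.
\qed

\section{Proofs of Theorem~\ref{add} and the corollaries}

We first write Theorem~\ref{ky} in terms of $D(r)$. The case $r=2$ of the next fact holds because the $3$-critical graphs are odd cycles.

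\begin{fact}\label{kyr}
If $r\geq 2$ and $W$ is an $(r+1)$-critical graph, then $2|E(W)|\geq D(r)(|V(W)|-1)+2$.
\end{fact}

The following claim uses the contraction of a colored set to a clique, as in~\cite{KY,KY4}.

\begin{claim}\label{extend}
Let $r\geq 1$, let $H$ be a graph, $R\subseteq V(H)$, and let $\phi$ be a proper $r$-coloring of $H[R]$.
Suppose that $H-R$ is $r$-colorable and that
\begin{equation}\label{rel}
2e(X)+2e(X,R)<D(r)|X|\qquad\mbox{for every nonempty $X\subseteq V(H)-R$.}
\end{equation}
Then $\phi$ extends to a proper $r$-coloring of $H$.
\end{claim}
{\bf Proof.}
If $r=1$, then $H-R$ has no edges, and (\ref{rel}) for one-element sets shows that no edge joins $R$ to $V(H)-R$.
So assume $r\geq 2$.

Form a graph $Y$ from $H-R$ by adding a clique $Z=\{z_1,\ldots,z_r\}$ and joining $z_i$ to every vertex of $H-R$ that has
a neighbor of color $i$ in $R$. If $Y$ has a proper $r$-coloring, then we can rename the colors so that each $z_i$ has
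color $i$, and this gives the required extension.

Otherwise $Y$ has an $(r+1)$-critical subgraph $W$. Let $X=V(W)-Z$ and $j=|V(W)\cap Z|$.
Both $Y[Z]$ and $Y-Z=H-R$ are $r$-colorable, so $X\neq\emptyset$ and $1\leq j\leq r$.
Since $|E(W)|\leq e(X)+e(X,R)+\binom j2$, Fact~\ref{kyr} yields
$$2e(X)+2e(X,R)\geq D(r)(|X|+j-1)+2-j(j-1)=D(r)|X|+(j-1)(D(r)-j)+2.$$
As $D(r)\geq r\geq j$, this contradicts (\ref{rel}).
\qed

\noindent{\bf Proof of Theorem~\ref{add}.}
Let $d=d_1+\ldots+d_q$, and suppose that $2|E(G)|<d|V(G)|$. For $R\subseteq V(G)$, let $\rho(R)=d|R|-2e(R)$.
Among the sets of minimum potential $\rho$, choose a largest one, and call it $R$. It may be empty.
Since $\rho(\emptyset)=0<\rho(V(G))$, we have $R\neq V(G)$.
By the choice of $R$, every nonempty $X\subseteq V(G)-R$ satisfies $\rho(R\cup X)>\rho(R)$, that is,
\begin{equation}\label{out}
2e(X)+2e(X,R)<d|X|.
\end{equation}

Since $G$ is $k$-critical, $G[R]$ has a proper $(k-1)$-coloring $\phi$.
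Split the $k-1$ colors into disjoint sets $C_1,\ldots,C_q$ with $|C_i|=r_i$,
and let $R_i$ be the set of vertices of $R$ whose color is in $C_i$. For $v\in V(G)-R$, put
$$c_i(v)=\frac{d_i}{2}-|N(v)\cap R_i|.$$
By (\ref{out}), the graph $G-R$ is $(c_1+\ldots+c_q)$-sparse.
So Theorem~\ref{pot} gives a partition $(V_1,\ldots,V_q)$ of $V(G)-R$ such that for each $i$,
\begin{equation}\label{part}
2e(X)+2e(X,R_i)<d_i|X|\qquad\mbox{for every nonempty $X\subseteq V_i$.}
\end{equation}
In particular, every subgraph of $G[V_i]$ has average degree less than $d_i$.
By hypothesis, none of these subgraphs is $(r_i+1)$-critical, and hence $G[V_i]$ is $r_i$-colorable.
Since $d_i\leq D(r_i)$, it follows from (\ref{part}) and Claim~\ref{extend} that $\phi|_{R_i}$ extends to a proper coloring of
$G[R_i\cup V_i]$ with colors in $C_i$.
The sets $R_i\cup V_i$ partition $V(G)$ and the sets $C_i$ are disjoint. So together these colorings form a proper
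$(k-1)$-coloring of $G$, a contradiction.
\qed

For triangle-free graphs we use the following strengthening of the case $k=4$ of Theorem~\ref{ky}.

\begin{theorem}[Moore and Smith-Roberge~\cite{MSR}]\label{msr}
If $W$ is a triangle-free $4$-critical graph, then $|E(W)|\geq\frac{5|V(W)|+2}{3}$.
\end{theorem}

\noindent{\bf Proof of Corollary~\ref{cliques}.}
(a) Let $W$ be a $(j+1)$-critical subgraph of $G$ with $m$ vertices. Then $W\neq K_{j+1}$. We claim that
\begin{equation}\label{small}
2|E(W)|-jm\geq\frac{j-2}{2j+1}\,m.
\end{equation}

CASE 1: $m\leq 2j+1$. By (\ref{dirac}), $2|E(W)|-jm\geq j-2$, and (\ref{small}) follows.

CASE 2: $m>2j+1$. Then $m-j-1\geq\frac{j}{2j+1}m$. By Fact~\ref{kyr},
$$2|E(W)|-jm\geq\frac{j-2}{j}(m-j-1)\geq\frac{j-2}{2j+1}\,m.$$

Now write $k-1$ as a sum of $\lfloor\frac{k-1}{j}\rfloor$ terms equal to $j$ and some terms equal to $1$.
For $r_i=j$, let $d_i=j+\frac{j-2}{2j+1}$, which is at most $D(j)=j+\frac{j-2}{j}$.
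For $r_i=1$, let $d_i=1$, which is the average degree of the only $2$-critical graph, $K_2$.
By (\ref{small}), Theorem~\ref{add} applies and gives the bound.

(b) Write $k-1$ as a sum of $\lfloor\frac{k-1}{3}\rfloor$ terms equal to $3$ and some terms equal to $1$.
By Theorem~\ref{msr}, we may apply Theorem~\ref{add} with $d_i=D(3)=\frac{10}{3}$ when $r_i=3$ and $d_i=1$ when $r_i=1$.
\qed

\noindent{\bf Proof of Corollary~\ref{gr}.}
By Theorem~\ref{main}, $V(G)$ splits into $t$ sets, each inducing a graph with maximum average degree less than $10/3$.
By Theorem~\ref{msr}, none of these graphs has a $4$-critical subgraph. We color each of them with its own three colors.
For the second statement, Euler's Formula shows that every planar graph of girth at least $5$ has maximum average degree less
than $10/3$. So a union of $t$ such graphs has maximum average degree less than $10t/3$.
\qed

\noindent{\bf Proof of Corollary~\ref{cluster}.}
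Let $1,\ldots,q$ be the colors that occur in the lists. Put $c_i(v)=\frac{s}{s+1}$ if $i$ is in the list of $v$,
and $c_i(v)=0$ otherwise. Then $G$ is $(c_1+\ldots+c_q)$-sparse.
Take the partition from Theorem~\ref{pot}, and give color $i$ to the vertices of $V_i$.
If $v\in V_i$, then $c_i(v)=\rho_{c_i}(\{v\})>0$, so $i$ is in the list of $v$.
If a component of $G[V_i]$ had more than $s$ vertices, then it would contain a set $R$ of $s+1$ vertices inducing a
connected graph. But then $\rho_{c_i}(R)\leq s-s=0$, a contradiction.
\qed

\end{document}
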